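# Commuting conjugates, tame coefficients, and the bounded cohomology of full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monod proved that lamplighter groups and Thompson's group $F$ have vanishing bounded cohomology with separable dual coefficients. We extend this to the dual of every Banach module that does not contain $\ell^1$, which is optimal in a precise sense. We also weaken the hypothesis on the group: conjugates need only commute modulo an amenable subgroup. It follows that all groups with commuting conjugates are boundedly acyclic. So are the group of interval exchange transformations, the topological full group of every free minimal Cantor action of an amenable group, and the full group of the ergodic hyperfinite measure-preserving equivalence relation. For these groups, every $n$-cocycle $c$ has a primitive of norm at most $(n+1)\|c\|$.

## 1. Introduction

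Groups are discrete, Banach spaces are real, and Banach modules carry isometric actions. A group is *boundedly acyclic* if $H^n_b(G,\mathbf R)=0$ for all $n\ge1$. A subgroup $G_0\le G$ is *co-amenable* if $G/G_0$ has a $G$-invariant mean.

### Previous results

Monod [Mo, Theorems 2–4] proved that $H_b^n(G,E)=0$ for all $n\geq1$ and all separable dual modules $E$ when $G$ is a lamplighter $H\wr\mathbf Z$ or Thompson's group $F$. More generally, he proved it when $G$ has a co-amenable subgroup whose conjugates by the powers of one element commute pairwise. The strongest related results that I know are the following.

* Campagnolo, Fournier-Facio, Lodha and Moraschini [CFLM1] obtained the same conclusion for groups with *commuting cyclic conjugates*. This means that for every finitely generated $H\le G$ there are $t\in G$ and $2\le m\le\infty$ with $[H,t^pHt^{-p}]=1$ for $1\le p<m$, and with $[H,t^m]=1$ if $m<\infty$. Their theorem covers the interval exchange group of the half-line. They ask whether the bounded cohomology of $\mathrm{IET}=\mathrm{IET}([0,1))$ vanishes.
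* A group has *commuting conjugates* if every finitely generated subgroup commutes with one of its conjugates. This condition goes back to Kotschick [Ko] and is strictly weaker than the previous one [CFLM2]. Fournier-Facio and Lodha [FL] proved that it implies $H^2_b(G,\mathbf R)=0$. Monod [Mo, §1] remarks that there is no reason for it to give vanishing in higher degrees or with coefficients.
* Bogliolo [Bo] extended Monod's theorem to wreath products whose acting group has vanishing bounded cohomology with semi-separable coefficients, and to certain verbal wreath products.
* Wu, Wu, Zhao and Zhou [WWZZ] proved that topological full groups of extremely proximal Cantor actions are boundedly acyclic. Such actions have no invariant probability measure.

### New results

**Definition.** A Banach $G$-module $V$ is *tame* if, for every $v\in V$, every sequence in the orbit $Gv$ has a weakly Cauchy subsequence. The group $G$ is *tamely acyclic* if $H^n_b(G,V^*)=0$ for all $n\ge1$ and all tame $V$.

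The word "tame" comes from topological dynamics; see [GM]. By Rosenthal's theorem [Ro], $V$ is tame whenever it contains no isomorphic copy of $\ell^1$. This includes every $V$ with separable dual.

**Definition.** A subgroup $G_0\le G$ is *amenably displaceable in $G$* if for every finite $S\subseteq G_0$ there are an amenable subgroup $A\le G$ and elements $g_1,g_2,\ldots\in G$ with the following property:

$(*)$ For all $N$ and all $s_1,\dots,s_N\in S$, the coset
$$(g_1s_1g_1^{-1})(g_2s_2g_2^{-1})\cdots(g_Ns_Ng_N^{-1})\,A$$
does not change when the $N$ bracketed factors are permuted.

**Theorem A.** *Let $G_0$ be amenably displaceable in $G$, let $V$ be a tame $G$-module, and let $n\ge1$.*

1. *The restriction $H^n_b(G,V^*)\to H^n_b(G_0,V^*)$ is zero.*
2. *If $G_0$ is also co-amenable, then $H^n_b(G,V^*)=0$. More precisely, every bounded $n$-cocycle $c$ equals $\delta b$ for some $b$ with $\|b\|\le(n+1)\|c\|$.*

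**Corollary B.** *The following groups are tamely acyclic, with the bound $n+1$ on primitives.*

1. *Every group with commuting conjugates, and every group containing such a group as a co-amenable subgroup. In particular, Thompson's group $F$.*
2. *Every group $G$ with a co-amenable subgroup $G_0$ and a sequence $(g_i)$ such that the groups $g_iG_0g_i^{-1}$ commute pairwise.*
3. *Every restricted wreath product $H\wr_I\Gamma$, where $\Gamma$ is amenable and acts on $I$ with infinite orbits.*

This contains Theorems 1–4 of [Mo] and the main theorem of [CFLM1]. It extends the theorem of [FL] to all degrees and to non-trivial coefficients. Since $F$ is now known to be non-amenable [OA], its bounded cohomology cannot vanish for all dual modules.

Taking $A$ non-trivial lets us treat groups that preserve a probability measure.

**Theorem C.** *The following groups are tamely acyclic, with the bound $n+1$ on primitives.*

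1. *The topological full group of any free minimal action of a countable amenable group on the Cantor set, and each of its subgroups containing the commutator subgroup.*
2. *The group $\mathrm{IET}$, and each of its subgroups containing the commutator subgroup.*
3. *The full group of the ergodic hyperfinite measure-preserving equivalence relation on a standard non-atomic probability space.*

Part 2 answers the question from [CFLM1]. The groups in part 1 can contain non-abelian free groups, already for actions of $\mathbf Z^2$ [EM].

We also obtain the tame version of Bogliolo's theorem for ordinary wreath products.

**Theorem D.** *Let $H$ and $\Gamma$ be countable groups, and let $\Gamma$ act on a countable set $I$ with infinite orbits. If $\Gamma$ is tamely acyclic, then so is $H\wr_I\Gamma$.*

Section 7 shows that the exclusion of $\ell^1$ is sharp.

Like Monod, we use a random configuration of lamps. His proof uses ergodicity of the shift, and under $(*)$ there is no shift. We use instead that an $L^1$-convergent sequence of random variables is asymptotically independent of the $i$-th lamp.

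## 2. Preliminaries

### Cochains

For a Banach $G$-module $E$, the groups $H_b^\bullet(G,E)$ are computed by the bounded $G$-equivariant maps $c:G^{n+1}\to E$, with the supremum norm and the differential
$$\delta c(x_0,\dots,x_{n+1})=\sum_j(-1)^jc(x_0,\dots,\widehat{x_j},\dots,x_{n+1}).$$

Let $P(G)$ be the set of finitely supported probability measures on $G$, with the left translation action. We extend cochains to $P(G)^{n+1}$ multilinearly. This preserves the norm, equivariance and the cocycle identity. Moreover,
$$\|c(\mu_0,\dots,\mu_n)-c(\mu'_0,\dots,\mu'_n)\|\le\|c\|\sum_j\|\mu_j-\mu_j'\|_1.\tag{1}$$

Let $c$ be an $n$-cocycle and let $\theta:G\to P(G)$ be any map. Put
$$c_\theta(x_0,\dots,x_n)=c(\theta x_0,\dots,\theta x_n),$$
$$b_\theta(x_0,\dots,x_{n-1})=\sum_{j=0}^{n-1}(-1)^jc(x_0,\dots,x_j,\theta x_j,\dots,\theta x_{n-1}).$$
The usual prism identity gives
$$\delta b_\theta=c_\theta-c,\qquad\|b_\theta\|\le n\|c\|.\tag{2}$$
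If $\theta$ is equivariant under a subgroup, then so are $c_\theta$ and $b_\theta$.

### Tame modules

In any Banach module, the vectors whose orbits satisfy the tameness condition form a closed subspace, by a diagonal argument. Bounded operators preserve weakly Cauchy sequences. Hence $V$ is tame if there is a bounded equivariant operator with dense image from a tame module to $V$.

In particular, quotients of tame modules are tame. So are the preduals of *semi-separable* modules, which are the dual modules admitting an injective adjoint morphism into a separable dual module. Tameness also passes to subgroups.

**Example.** The $F$-module $C[0,1]$ is tame, by Helly's selection theorem applied to monotone functions, which span a dense subspace. Its dual is not semi-separable. Otherwise $[0,1]$ would embed equivariantly and weak-\* continuously in a separable dual module. By Baire's theorem, for each $\varepsilon>0$ some open interval would have norm diameter at most $\varepsilon$. But $F$ moves every compact subset of $(0,1)$ into that interval, so $(0,1)$ would have diameter zero.

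The following lemma is a form of a classical fact about Rademacher sequences in Bochner spaces.

**Lemma 1.** *Let $(w_i)$ be a weakly Cauchy sequence in a Banach space $W$. Let $\Omega$ be a probability space, and let $(\xi_i)$ be a bounded, weak-\* convergent sequence in $L^\infty(\Omega)$.*

1. *The sequence $(\xi_iw_i)$ is weakly Cauchy in $L^1(\Omega;W)$.*
2. *If the $\xi_i$ are independent with mean zero, then $(\xi_iw_i)$ is weakly null. Consequently, for every $\eta>0$ there are $a_1,\dots,a_N\ge0$ with sum $1$ such that $\mathbb E\|\sum_ia_i\xi_iw_i\|\le\eta$.*

*A bounded independent sequence with mean zero is automatically weak-\* null.*

*Proof.* The last assertion follows from Bessel's inequality and the density of $L^2$ in $L^1$.

We may assume that $W$ is separable. Every continuous functional on $L^1(\Omega;W)$ is then given by a bounded weak-\* measurable map $\omega:\Omega\to W^*$. The functions $f_i=\langle\omega,w_i\rangle$ are uniformly bounded and converge pointwise. They therefore converge in $L^1$ to some $f$. Thus
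$$\mathbb E[\xi_if_i]=\mathbb E[\xi_if]+o(1).$$
This converges, and in case 2 its limit is $0$. The weights $a_i$ exist by Mazur's theorem. ∎

## 3. Proof of Theorem A

The main step shows that averaging on the right makes a cochain almost constant on a given finite set.

**Proposition 2.** *Let $G_0$ be amenably displaceable in $G$, let $V$ be tame, and let $c:G^{n+1}\to V^*$ be bounded and equivariant. Let $S\subseteq G_0$ be finite, let $v_1,\dots,v_m\in V$, and let $\varepsilon>0$. Then there is $\mu\in P(G)$ such that*
$$\big|\langle c(s_0\mu,\dots,s_n\mu)-c(\mu,\dots,\mu),v_k\rangle\big|\le\varepsilon$$
*for all $s_0,\dots,s_n\in S$ and all $k\le m$.*

*Proof.* We may assume that $\|c\|\le1$, $\|v_k\|\le1$, $e\in S$ and $|S|\ge2$. Put
$$d=n+1,\qquad \mathbf e=(e,\dots,e)\in S^d,\qquad \eta=\frac{\varepsilon}{(2d+1)\,m\,|S|^d}.$$

Choose $A$ and $(g_i)$ satisfying $(*)$ for $S$. Since $e\in S$, condition $(*)$ passes to subsequences. By tameness, we may therefore assume that $w_i=(g_iv_1,\dots,g_iv_m)$ is weakly Cauchy in $V^m$, which we equip with the maximum norm. Write $\varphi_i(s)=g_isg_i^{-1}$.

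*Step 1: weights.* Let $Y_i=(Y_i^0,\dots,Y_i^n)$, for $i\ge1$, be independent uniform random elements of $S^d$. For $\mathbf s\in S^d\setminus\{\mathbf e\}$ put
$$\xi_i^{\mathbf s}=|S|^d\big(1_{\{Y_i=\mathbf s\}}-1_{\{Y_i=\mathbf e\}}\big).$$
For fixed $\mathbf s$, these variables are independent, bounded and symmetric. Their common law does not depend on $\mathbf s$. Lemma 1 therefore gives weights $a_1,\dots,a_N\geq0$ with sum $1$ such that
$$\mathbb E\Big\|\sum_{i=1}^Na_i\sigma_i\xi_i^{\mathbf s}\,g_iv_k\Big\|\le\eta\tag{3}$$
for all $\mathbf s\ne\mathbf e$, all $k$, and all deterministic signs $\sigma_i=\pm1$.

*Step 2: measures.* For $y\in S^N$ put $\pi(y)=\varphi_1(y_1)\cdots\varphi_N(y_N)$. Let $y^{(i)}$ be $y$ with its $i$-th entry replaced by $e$. By $(*)$,
$$\pi(y)=\varphi_i(y_i)\,\pi(y^{(i)})\,\alpha(i,y)\qquad\text{with }\alpha(i,y)\in A.$$
There are finitely many elements $\alpha(i,y)$. Since $A$ is amenable, there is $\nu\in P(A)$ with $\|\alpha(i,y)\nu-\nu\|_1\le\eta$ for all of them.

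For $s\in S$, let $\rho_{i,s}$ be the average of $\pi(y)\nu$ over all $y\in S^N$ with $y_i=s$. Put $\mu_i=g_i^{-1}\rho_{i,e}$. Then $g_is\mu_i=\varphi_i(s)\rho_{i,e}$, so
$$\|g_is\mu_i-\rho_{i,s}\|_1\le\eta.\tag{4}$$

*Step 3: one of the $\mu_i$ works.* Write $Y^p=(Y^p_1,\dots,Y^p_N)$ and define
$$\omega=c\big(\pi(Y^0)\nu,\dots,\pi(Y^n)\nu\big).$$
This random element of $V^*$ takes finitely many values and has norm at most $1$. By independence and multilinearity,
$$\mathbb E[\omega\mid Y_i=\mathbf s]=c(\rho_{i,s_0},\dots,\rho_{i,s_n}).$$
Hence
$$\mathbb E[\xi_i^{\mathbf s}\omega]=c(\rho_{i,s_0},\dots,\rho_{i,s_n})-c(\rho_{i,e},\dots,\rho_{i,e}).\tag{5}$$

Put
$$D_i(\mathbf s,k)=\langle c(s_0\mu_i,\dots,s_n\mu_i)-c(\mu_i,\dots,\mu_i),v_k\rangle.$$
By equivariance, this number is unchanged if we translate $v_k$ and all arguments of $c$ by $g_i$. So (1), (4) and (5) give
$$\big|D_i(\mathbf s,k)-\mathbb E\langle\omega,\xi_i^{\mathbf s}g_iv_k\rangle\big|\le2d\eta.$$

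Fix $\mathbf s\neq\mathbf e$ and $k$, and let $\sigma_i$ be the sign of $\mathbb E\langle\omega,\xi_i^{\mathbf s}g_iv_k\rangle$. By (3),
$$\sum_ia_i|D_i(\mathbf s,k)|\le2d\eta+\mathbb E\Big\langle\omega,\sum_ia_i\sigma_i\xi_i^{\mathbf s}g_iv_k\Big\rangle\le(2d+1)\eta.$$
Also $D_i(\mathbf e,k)=0$. Summing over $\mathbf s$ and $k$ gives
$$\sum_ia_i\sum_{\mathbf s,k}|D_i(\mathbf s,k)|\le\varepsilon.$$
For some $i$ the inner sum is at most $\varepsilon$, and we take $\mu=\mu_i$. ∎

*Proof of Theorem A.* Let $c$ be a bounded $n$-cocycle. Using representatives of the cosets $G_0x$, choose $r:G\to G_0$ with $r(hx)=hr(x)$ for all $h\in G_0$.

Consider the directed set of triples $\tau=(S,\{v_1,\dots,v_m\},\varepsilon)$, where the finite sets increase and $\varepsilon$ decreases. For each $\tau$, let $\mu_\tau$ be given by Proposition 2. Define the $G_0$-equivariant map
$$\theta_\tau:G\to P(G),\qquad\theta_\tau(x)=r(x)\mu_\tau.$$

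Bounded balls of $V^*$ are weak-\* compact. Along a subnet, $c_{\theta_\tau}$ and $b_{\theta_\tau}$ therefore converge pointwise weak-\* to $G_0$-equivariant maps $c_\infty$ and $b_\infty$. By (2),
$$\delta b_\infty=c_\infty-c,\qquad\|b_\infty\|\le n\|c\|.$$

By the choice of $\mu_\tau$, the map $c_\infty$ is constant. Its value $\lambda$ is $G_0$-invariant, and $\|\lambda\|\le\|c\|$. Let $b'$ be the constant map $G^n\to V^*$ with value $\lambda$. If $n$ is even, then $\delta b'=c_\infty$. If $n$ is odd, then $\delta c_\infty=0$ forces $\lambda=0$, and again $\delta b'=c_\infty$.

So $b=b'-b_\infty$ is a $G_0$-equivariant map $G^n\to V^*$ with
$$\delta b=c,\qquad\|b\|\le(n+1)\|c\|.$$
Restricting to $G_0$ proves part 1.

For part 2, put $(g\cdot b)(x)=g\,b(g^{-1}x)$ for $x\in G^n$. This map depends only on $gG_0$. It has the same norm as $b$ and satisfies $\delta(g\cdot b)=c$. Its weak-\* average over $G/G_0$ with respect to an invariant mean is a $G$-equivariant primitive of $c$, of norm at most $(n+1)\|c\|$. ∎

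## 4. Proof of Corollary B

In each case we verify $(*)$ with $A=\{e\}$.

1. Let $G_0$ be co-amenable in $G$ and have commuting conjugates. Let $H\le G_0$ be finitely generated. Put $g_1=e$. Given $g_1,\dots,g_m\in G_0$, the group $H_m$ generated by the $g_iHg_i^{-1}$ with $i\le m$ is finitely generated and contains $H$. Choose $g_{m+1}\in G_0$ with $[H_m,g_{m+1}H_mg_{m+1}^{-1}]=1$. The groups $g_iHg_i^{-1}$ then commute pairwise.

   For $F$, let $G_0$ consist of the elements supported in a compact subset of $(0,1)$. This subgroup is normal with quotient $\mathbf Z^2$, hence co-amenable. It has commuting conjugates because it can move any compact subinterval of $(0,1)$ off itself.

2. This is immediate.

3. The subgroup $G_0=\bigoplus_IH$ is normal with amenable quotient. A finite subset of $G_0$ is supported on a finite set $J\subseteq I$. By Neumann's lemma, a group acting with infinite orbits can move any finite set off any other finite set. So there are $g_i\in\Gamma$ such that the sets $g_iJ$ are pairwise disjoint. ∎

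## 5. Full groups

### 5.1. A criterion

We use the following fact. A finitely generated permutation group whose orbits have uniformly bounded size is finite. Indeed, such a group embeds in a power of one finite symmetric group, and it has only finitely many homomorphisms to that group.

**Lemma 3.** *Let $G$ act faithfully on a set $X$, let $S\subseteq G$, and let $Y\subseteq X$. Let $B\le G$ be a locally finite group supported in $Y$. Suppose that for each $i\ge1$ there are $U_i\subseteq Y$ and $g_i\in G$ with $g_i^2=e$ such that:*

* *the sets $Z_i=g_iU_i$ are pairwise disjoint and disjoint from $Y$;*
* *$g_i$ is supported in $U_i\cup Z_i$;*
* *every $s\in S$ can be written as $uk$, with $u\in G$ supported in $U_i$ and $k\in B$.*

*Then $A=\langle B,g_1,g_2,\dots\rangle$ is locally finite, and $(*)$ holds.*

*Proof.* Let $B_0\le B$ be finite and let $N\ge1$. For each $B_0$-orbit $O\subseteq Y$, the set
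$$O\cup\bigcup_{i\le N}g_i(O\cap U_i)$$
is invariant under $\langle B_0,g_1,\dots,g_N\rangle$ and has at most $(N+1)|B_0|$ points. This group fixes every point outside these sets, so it is finite. Hence $A$ is locally finite.

Given $s_i\in S$, write $s_i=u_ik_i$ with $u_i$ supported in $U_i$ and $k_i\in B$. Then $g_is_ig_i^{-1}=\ell_i\alpha_i$, where

* $\ell_i=g_iu_ig_i^{-1}$ is supported in $Z_i$, and
* $\alpha_i=g_ik_ig_i^{-1}$ lies in $A$ and is supported in $Y\cup Z_i$.

For $j\ne i$, the element $\ell_j$ commutes with both $\ell_i$ and $\alpha_i$. So the product of the $\ell_i\alpha_i$, taken in any order, lies in $\ell_1\cdots\ell_NA$. ∎

The factorizations $s=uk$ will come from the following observation.

**Rounding.** Let $\sim$ be an equivalence relation on $X$ with finite classes, and let $s$ be a bijection of $X$. For each class $T$, extend the bijection $s:T\cap s^{-1}T\to T\cap sT$ to a permutation of $T$. This defines a bijection $k$ that preserves every class and fixes every fixed point of $s$. The map $sk^{-1}$ is supported in $\{z:s^{-1}z\not\sim z\}$.

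### 5.2. Castles

Let a countable amenable group $\Lambda$ act freely on the Cantor set $X$. A *castle* is a finite clopen partition
$$X=\bigsqcup_j\bigsqcup_{t\in T_j}tC_j,\qquad T_j\subseteq\Lambda\text{ finite}.$$
The sets $C_j$ are its *bases*, the sets $tC_j$ are its *levels*, and the sets $T_jx$ with $x\in C_j$ are its *tiles*. Subdividing the bases does not change the tiles. By such a subdivision, finitely many locally constant functions can be made constant on every level.

For a tile $T$ and a finite set $K\subseteq\Lambda$, put $\partial_KT=\{y\in T:Ky\not\subseteq T\}$. A castle is *$(K,\varepsilon)$-invariant* if $|\partial_KT|\le\varepsilon|T|$ for every tile $T$. We use the following result.

**Theorem (almost finiteness).** *Every free action of a countably infinite amenable group on the Cantor set has $(K,\varepsilon)$-invariant castles, for all finite $K$ and all $\varepsilon>0$.*

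This formulation of almost finiteness is [Ke, Theorem 10.2]. The theorem is due to Kerr and Naryshkin [KN] for elementary amenable groups, and to Glasner and Liu [GL] in general. The application to $\mathrm{IET}$ needs only [KN].

We need nested castles. The argument is standard.

**Lemma 4.** *There are castles $\mathcal C_1,\mathcal C_2,\dots$ such that each tile of $\mathcal C_{m+1}$ is a union of tiles of $\mathcal C_m$, and such that for every $(K,\varepsilon)$ the castle $\mathcal C_m$ is $(K,\varepsilon)$-invariant for all large $m$.*

*Proof.* It suffices to coarsen the tiles of a given castle $\mathcal C$ to those of a $(K,\varepsilon)$-invariant castle, where $e\in K$.

Choose $t_j\in T_j$, and define $\beta(tx)=t_jx$ for $t\in T_j$ and $x\in C_j$. The fibres of $\beta$ are the tiles of $\mathcal C$. Put $D=\bigcup_jT_jT_j^{-1}$, a finite symmetric set containing $e$. Then $\beta(y)=d(y)y$ for a locally constant map $d:X\to D$.

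Let $\mathcal C'$ be a $(DKD,\eta)$-invariant castle with $\eta<1$, with data $T'_j$ and $C'_j$. Take as new tiles the sets $T''=\beta^{-1}(T')$, where $T'$ is a tile of $\mathcal C'$. For $x\in C_j'$, the set
$$\{\lambda\in\Lambda:\beta(\lambda x)\in T'_jx\}\subseteq DT_j'$$
depends on $x$ in a locally constant way. After subdividing the $C'_j$, the new tiles are therefore the tiles of a castle.

We have $T''\supseteq T'\setminus\partial_{DKD}T'$, so $|T''|\ge(1-\eta)|T'|$. Suppose that $y\in T''$, $k\in K$ and $ky\notin T''$. Then $\beta(ky)$ lies in $DKD\,\beta(y)$ but not in $T'$, so $\beta(y)\in\partial_{DKD}T'$. The fibres of $\beta$ have at most $|D|$ points. Hence
$$|\partial_KT''|\le|D|\,\eta\,|T'|\le\frac{|D|\eta}{1-\eta}|T''|.$$
It remains to take $\eta$ small. ∎

### 5.3. Proof of Theorem C(1)

Assume now that the action is also minimal, so that $\Lambda$ is infinite. The topological full group $G$ consists of the homeomorphisms $h(x)=\lambda_h(x)x$ with $\lambda_h:X\to\Lambda$ locally constant. Every castle gives a subgroup $\prod_j\mathrm{Sym}(T_j)\le G$ that permutes its levels.

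Let $[G,G]\le L\le G$. Fix $x_0\in X$, and let $L_0$ be its stabilizer in $L$. We verify the hypotheses of Theorem A(2) for $L_0\le L$.

**Co-amenability.** Any three points of an orbit have disjoint clopen neighbourhoods that are permuted by a copy of $\mathrm{Sym}(3)$ in $G$, compatibly with the three points. The $3$-cycles are commutators. So $L$ is transitive on $\Lambda x_0$, and $L/L_0\cong\Lambda x_0$.

Each $\lambda_h$ has finite image. The tiles of the castles $\mathcal C_m$ containing $x_0$ thus form a Følner sequence for the action of $L$. Hence $L_0$ is co-amenable.

**Displacement in $G$.** Let $S\subseteq L_0$ be finite. By freeness, $S$ fixes pointwise a clopen neighbourhood $Z$ of $x_0$. Put $Y=X\setminus Z$.

Let $B$ be the group of elements of $G$ that fix $Z$ pointwise and preserve every tile of $\mathcal C_m$ for some $m$. The tiles are nested, and for each $m$ they have bounded size. So $B$ is locally finite.

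Choose pairwise disjoint non-empty clopen sets $Q_1,Q_2,\ldots\subseteq Z$, and fix $i$. By minimality and compactness, there is a finite $K_i\subseteq\Lambda$ such that $K_iy$ meets $Q_i$ for every $y\in X$. For large $m$, at least half of the points $y$ of each tile $T$ of $\mathcal C_m$ satisfy $K_iy\subseteq T$. Therefore
$$|T\cap Q_i|\ge\frac{|T|}{2|K_i|}.$$

Write $\sim_m$ for the tile relation of $\mathcal C_m$, and consider the clopen set
$$U(m)=\{z:s^{-1}z\not\sim_mz\text{ for some }s\in S\}\subseteq Y.$$
Its proportion in the tiles of $\mathcal C_m$ tends to $0$ uniformly. So we can choose $m$ such that $U_i=U(m)$ satisfies
$$|T\cap Q_i|\ge 2|T\cap U_i|\quad\text{for every tile $T$ of }\mathcal C_m.\tag{6}$$

Subdivide the bases so that $Z$, $Q_i$ and $U_i$ are unions of levels, and so that $\lambda_s$ and $\lambda_{s^{-1}}$ are constant on levels for all $s\in S$. Rounding can now be done by a permutation of the levels. It gives $s=uk$ with $k\in B$ and $u$ supported in $U_i$.

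By (6), there is a permutation of the levels $g_i$, with $g_i^2=e$, that exchanges $U_i$ with a subset of $Q_i$ and fixes everything else. Lemma 3 now gives $(*)$ for a locally finite group $A\le G$.

**Displacement in $L$.** Consider $g_i$ as an element of $\prod_j\mathrm{Sym}(T_j)$. Whenever its $j$-th component is odd, (6) shows that at least two of the levels $tC_j$ lie in $Z$. Hence there is a permutation of the levels $z_i$, supported in $Z$, such that
$$g_iz_i\in\prod_j\mathrm{Alt}(T_j)\le[G,G]\le L.$$

Since $z_i$ commutes with $S$, replacing $g_i$ by $g_iz_i$ does not change the factors in $(*)$. These factors lie in $L$. Two of their products that agree modulo $A$ therefore agree modulo $A\cap L$. So $L_0$ is amenably displaceable in $L$. ∎

### 5.4. Proof of Theorem C(2)

Identify $[0,1)$ with $\mathbf R/\mathbf Z$. For an infinite finitely generated subgroup $\Lambda\le\mathbf R/\mathbf Z$, let $G_\Lambda\le\mathrm{IET}$ consist of the elements whose breakpoints and translations lie in $\Lambda$. The group $\mathrm{IET}$ is the directed union of the $G_\Lambda$.

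Replace each point of $\Lambda$ in the circle by a left and a right copy. This gives a Cantor set on which $\Lambda$ acts freely and minimally. Its clopen sets correspond to the finite unions of half-open arcs with endpoints in $\Lambda$. So $G_\Lambda$ is the topological full group of this action.

Let $[\mathrm{IET},\mathrm{IET}]\le L\le\mathrm{IET}$, let $V$ be a tame $L$-module, and let $c$ be a bounded $n$-cocycle with values in $V^*$. By part 1, the restriction of $c$ to $L\cap G_\Lambda$ has a primitive $b_\Lambda$ of norm at most $(n+1)\|c\|$.

Extend $b_\Lambda$ by zero to $L^n$, and take a pointwise weak-\* limit along a subnet. Each instance of equivariance, and each instance of the equation $\delta b_\Lambda=c$, holds for all large $\Lambda$. The limit is therefore an equivariant primitive of $c$ with the same bound. (This limiting argument is known; see [FLM, CFLM1].) ∎

### 5.5. Proof of Theorem C(3)

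By Dye's theorem, we may take the orbit relation of $\Lambda=\bigoplus_{\mathbf N}\mathbf Z/2$ acting by translation on $X=(\mathbf Z/2)^{\mathbf N}$, with Haar measure $\mathbb P$. Let $\Lambda_m$ be the sum of the first $m$ factors.

The full group $G$ consists of the automorphisms $h(x)=\lambda_h(x)x$ with $\lambda_h:X\to\Lambda$ measurable, taken modulo null sets. We use a standard consequence of ergodicity. Two sets of equal measure are mapped onto each other by an element of $G$. If the sets are disjoint, this element can be taken to be an involution supported on their union.

Fix an ultrafilter $\mathcal U$ on the measure algebra, and put
$$G_0=\{h\in G:\mathrm{Fix}(h)\in\mathcal U\}.$$

**Co-amenability.** Let $S\subseteq G$ be finite and let $\varepsilon>0$. Call $y\in X$ *bad* if $\lambda_s(y)\notin\Lambda_m$ for some $s\in S$. Choose $m$ so that the bad set has measure less than $\varepsilon$.

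By averaging over $\Lambda_m$, there is a set $C$ of positive measure such that, for $x\in C$, fewer than $\varepsilon|\Lambda_m|$ points of $\Lambda_mx$ are bad. Shrink $C$ so that $x\mapsto\lambda_s(tx)$ is constant on $C$ for all $s\in S$ and $t\in\Lambda_m$.

Every finite partition of $X$ has a member in $\mathcal U$. So there is $Q\in\mathcal U$ with $\mathbb P(Q)\le\mathbb P(C)$. Choose $\gamma\in G$ with $\gamma Q\subseteq C$.

The cosets $t\gamma G_0$, for $t\in\Lambda_m$, are distinct because $\Lambda$ acts freely. If $tC$ is not bad and $s\in S$, then $st\gamma$ agrees on $Q$ with $t'\gamma$ for some $t'\in\Lambda_m$. Hence $st\gamma G_0=t'\gamma G_0$. These cosets thus form an $(S,\varepsilon)$-Følner set in $G/G_0$.

**Displacement.** A finite set $S\subseteq G_0$ fixes pointwise a set $Z$ of positive measure. Put $Y=X\setminus Z$, and choose pairwise disjoint sets $Q_i\subseteq Z$ of positive measure.

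The sets
$$U(m)=\{z:s^{-1}z\notin\Lambda_mz\text{ for some }s\in S\}\subseteq Y$$
have measure tending to $0$. Choose $m_i$ so that $U_i=U(m_i)$ satisfies $\mathbb P(U_i)\le\mathbb P(Q_i)$. Choose $g_i\in G$, with $g_i^2=e$, that exchanges $U_i$ with a subset of $Q_i$ and fixes everything else.

Round each $s\in S$ along the $\Lambda_{m_i}$-orbits. The extension can be made measurably by matching the remaining points in lexicographic order. Let $B$ be the group generated by the resulting elements $k$, for all $s$ and $i$. It is supported in $Y$. It is locally finite, because finitely many of its elements preserve all $\Lambda_m$-orbits for some $m$.

The group generated by $S$, $B$ and the $g_i$ is countable. After discarding an invariant null set, it acts faithfully and all the stated identities hold everywhere. Lemma 3 gives $(*)$, and Theorem A applies. ∎

## 6. Proof of Theorem D

We follow Monod's Bernoulli-space strategy. The idea of replacing amenability of $\Gamma$ by a cohomological hypothesis is Bogliolo's. The additional ingredient is Lemma 1.

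We use two standard facts about a discrete group $W$.

**(F1)** Let $0\to E\to M_0\to M_1\to\cdots$ be an exact sequence of Banach $W$-modules with $H_b^p(W,M_q)=0$ for all $p\ge1$ and $q\geq 0$. Then $H_b^\bullet(W,E)$ is the cohomology of the complex $M_\bullet^W$.

**(F2)** If $N\trianglelefteq W$ and $H^p_b(N,M)=0$ for all $p\ge1$, then $H_b^\bullet(W,M)\cong H_b^\bullet(W/N,M^N)$.

The first follows from the long exact sequence. The second is the degenerate case of the Hochschild–Serre spectral sequence. It also follows from (F1) applied to the modules $\ell^\infty((W/N)^{q+1},M)$, using Shapiro's lemma and the open mapping theorem.

Let $N=\bigoplus_IH$ and $W=N\rtimes\Gamma$, and let $V$ be a tame $W$-module. Give $H$ a probability measure of full support, and give $\Omega=H^I$ the product measure. The group $W$ acts non-singularly on $\Omega$, and $\Gamma$ preserves the measure. Put
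$$M_q=L^1(\Omega^{q+1};V)^*=\mathcal L\big(V,L^\infty(\Omega^{q+1})\big),$$
where $\mathcal L$ denotes bounded operators. With the simplicial differentials, the sequence $0\to V^*\to M_0\to M_1\to\cdots$ is exact, since integration over the first variable is a contracting homotopy.

*Vanishing for $N$.* The action of $N$ on $\Omega^{q+1}=(H^{q+1})^I$ is amenable in Zimmer's sense [Mo, §2.2]. By [Mo01, Theorem 5.7.1], there is a bounded $N$-equivariant map $\ell^\infty(N,L^\infty(\Omega^{q+1}))\to L^\infty(\Omega^{q+1})$ that is the identity on constant families.

Composition with it gives a map $P:\ell^\infty(N,M_q)\to M_q$ with the same properties. A $p$-cocycle $c$ on $N$, with $p\geq1$, then has the primitive
$$(x_1,\dots,x_p)\mapsto P\big(c(\,\cdot\,,x_1,\dots,x_p)\big).$$
By (F2), $H_b^p(W,M_q)\cong H^p_b(\Gamma,M_q^N)$.

*Vanishing for $W$.* We claim that $L^1(\Omega^{q+1};V)$ is a tame $\Gamma$-module. Let $f\in L^\infty(\Omega^{q+1})$, $v\in V$ and $\gamma_i\in\Gamma$. Pass to a subsequence along which $\gamma_if$ converges weak-\* and $\gamma_iv$ is weakly Cauchy. Then $(\gamma_if)(\gamma_iv)$ is weakly Cauchy by Lemma 1. The vectors $fv$ span a dense subspace, which proves the claim.

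The module $M_q^N$ is the dual of a quotient of this tame $\Gamma$-module. Hence $H^p_b(W,M_q)=0$ for $p\ge1$. By (F1), the complex $M_\bullet^W$ computes $H_b^\bullet(W,V^*)$.

*Invariants.* Let $T\in M_q^W$ and $v\in V$. Let $f$ be a bounded function of mean zero on $(H^{q+1})^I$ that depends only on a finite set $J$ of coordinates. By Neumann's lemma and tameness, there are $\gamma_i\in\Gamma$ such that the sets $\gamma_iJ$ are pairwise disjoint and $\gamma_iv$ is weakly Cauchy. The functions $\gamma_if$ are independent. By Lemma 1,
$$\int f\,Tv=\int(\gamma_if)\,T(\gamma_iv)\longrightarrow0.$$

So $Tv$ is a constant function. Thus $M_q^W=(V^*)^W$ for every $q$, and the differentials are $0,\mathrm{id},0,\mathrm{id},\dots$. This complex is exact in positive degrees. ∎

## 7. Sharpness and a dynamical consequence

**Proposition 5.** *For a Banach space $\mathcal B$, the following are equivalent.*

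1. *$\mathcal B$ contains no isomorphic copy of $\ell^1$.*
2. *$H^n_b(H\wr\mathbf Z,V^*)=0$ for every group $H$, every $n\ge1$, and every Banach $(H\wr\mathbf Z)$-module $V$ whose underlying space is isomorphic to a closed subspace of $\mathcal B$.*

*Proof.* Statement 1 implies statement 2 by Rosenthal's theorem and Corollary B. Conversely, Monod [Mo, §4.3] showed that $H^2_b(H\wr\mathbf Z,\ell^\infty(\mathbf Z))\ne0$ when $H$ is free of rank two. If $\mathcal B$ contains $\ell^1$, then $V=\ell^1(\mathbf Z)$ violates statement 2. ∎

With separable dual coefficients, $H^1_b$ vanishes for every group [Mo, §2.4]. With tame coefficients, vanishing in degree one is already a restriction on the group. Call a compact Hausdorff $G$-space $K$ *tame* if the module $C(K)$ is tame.

**Corollary 6.** *Every non-empty tame compact space of a tamely acyclic group carries an invariant probability measure. This applies to all the groups in Corollary B and Theorems C and D.*

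*Proof.* The module $V=C(K)/\mathbf R1$ is tame, and $V^*$ is the space of signed Radon measures of total mass zero. Fix $x\in K$, and write $\mathsf d_x$ for the Dirac mass at $x$. The cocycle $c(g,h)=\mathsf d_{hx}-\mathsf d_{gx}$ has a primitive $g\mapsto gm$ with $m\in V^*$. So $\mathsf d_x-m$ is invariant and has total mass one. Its normalized total variation is an invariant probability measure. ∎
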